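\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathbb S_\gamma}
\newcommand{\A}{\mathbf A}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
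\newcommand{\eps}{\varepsilon}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title[Characterization of observability on $\T^2$]{A necessary and sufficient condition for the observability of electromagnetic Schr\"odinger operators on $\T^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the electromagnetic Schr\"odinger equation on the two-dimensional torus is observable from an open set. Each periodic direction carries a one-dimensional classical system, whose potential is the averaged magnetic potential. Observability forces the oscillating orbits of these systems to spend a uniform fraction of their period in the observation set. We prove the converse, in arbitrarily small time, for all analytic potentials and for a class of smooth ones that contains every case covered by the sufficient condition of Le Balc'h, Niu and Sun. Degenerate critical points and critical points on the boundary are allowed, and it turns out that some critical points need not be observed. An example shows that the converse is false for general smooth potentials. For those we obtain an exact one-dimensional criterion.
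\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^2=\R^2/(2\pi\Z)^2$ and $D=-\ii\nabla$. Given $\A\in C^\infty(\T^2;\R^2)$ and $V\in C^\infty(\T^2;\R)$, we study the equation
\begin{equation}\label{eq:S}
\ii\partial_tu=Hu,\qquad u(0)=u_0\in L^2(\T^2),\qquad H=(D-\A)^2+V .
\end{equation}
Throughout the paper, $\omega\subset\T^2$ is a measurable set with non-empty interior, for instance any non-empty open set.

\begin{definition}
Observability from $\omega$ holds at time $T>0$ if there is $C>0$ such that
\begin{equation}\label{eq:obs}
\|u_0\|_{L^2(\T^2)}^2\le C\int_0^T\!\!\int_\omega|e^{-\ii tH}u_0|^2\dd z\dd t\qquad\forall u_0\in L^2(\T^2).
\end{equation}
\end{definition}

\textbf{Previous results.} When $\A=0$, every non-empty open set observes in every time \cite{Jaf90,BZ12,AM14}, and rough potentials and sets are allowed \cite{BBZ13,BZ19}. Constant magnetic potentials behave in the same way \cite{LBM23}. Le Balc'h, Niu and Sun \cite{LNS25} discovered that a magnetic field creates an obstruction, located at the critical points of certain averages $A_\gamma$ of $\A$. They proved \eqref{eq:obs} when the projections of $\omega$ contain all these points \cite[Theorem 1.4]{LNS25}. They disproved it when a non-degenerate critical point lies outside the closure of the projection \cite[Theorem 1.8]{LNS25}. Degenerate critical points, and critical points on the boundary of the projection, were left open \cite[Remark 1.9]{LNS25}. To our knowledge, no necessary and sufficient condition has been obtained since. Our purpose is to give one.

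\subsection{The Magnetic Sojourn Condition}
A periodic direction is a vector $\gamma=\mathbf n/|\mathbf n|$, taken up to sign, with $\mathbf n\in\Z^2$ primitive. Write $z=x\gamma+y\gamma^\perp$. The closed geodesics of direction $\gamma$ have length $L=2\pi|\mathbf n|$ and are labelled by $y\in\Sg=\R/\ell\Z$, where $\ell=2\pi/|\mathbf n|$. Set
\[
\avg f(y)=\frac1L\int_0^Lf(x,y)\dd x,\qquad A_\gamma=\avg{\A\cdot\gamma},\qquad\rho_\gamma=\avg{\mathbf 1_\omega}.
\]
Then $A_\gamma'=-\avg B$, where $B$ is the magnetic field. Let $\omega_\gamma\subset\Sg$ be the projection of the interior of $\omega$. It is open, $\rho_\gamma$ is locally bounded below on it, and $\omega_\gamma=\Sg$ for all but finitely many $\gamma$. With $Z_\gamma=\{A_\gamma'=0\}$, the condition of \cite{LNS25} reads
\begin{equation}\tag{MGCC}
Z_\gamma\subset\omega_\gamma\quad\text{for every }\gamma .
\end{equation}

An \emph{arch} at level $E$ is a connected component $I\ne\Sg$ of $\{A_\gamma\ne E\}$. We lift it to an interval $(y_-,y_+)\subset\R$, and call it \emph{regular} if $A'_\gamma(y_\pm)\ne0$. The regular arches are the projections of the oscillating orbits of the two Hamiltonians $\eta^2\pm A_\gamma(y)$. The fraction of its period that such an orbit spends in $\omega$ is
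\[
\mathfrak s(I)=\int_I\frac{\rho_\gamma\dd y}{\sqrt{|A_\gamma-E|}}\ \bigg/\int_I\frac{\dd y}{\sqrt{|A_\gamma-E|}} .
\]

\begin{definition}[MSC]
The pair $(\A,\omega)$ satisfies the Magnetic Sojourn Condition if for every periodic direction there is $c>0$ such that $\mathfrak s(I)\ge c$ for all regular arches $I$.
\end{definition}

The \emph{order} $m(y)$ of a point $y$ is the least $m\ge1$ such that $A_\gamma^{(m)}(y)\neq0$. If there is none, $y$ is \emph{flat}. We write $\Sigma_\gamma=\partial Z_\gamma\subset Z_\gamma$, and call $(\A,\omega)$ \emph{tame} if, for every $\gamma$, no point of $\Sigma_\gamma\setminus\omega_\gamma$ lies on the same level of $A_\gamma$ as a flat point. Every pair with $\A$ analytic is tame, because $A_\gamma$ either is constant, in which case $\Sigma_\gamma=\emptyset$, or has no flat point. Every pair satisfying (MGCC) is tame as well.

\subsection{Characterization of the observability}
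Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item If \eqref{eq:obs} holds for some $T>0$, then \emph{(MSC)} holds.
\item If $(\A,\omega)$ is tame and satisfies \emph{(MSC)}, then \eqref{eq:obs} holds for every $T>0$.
\end{enumerate}
In particular, for analytic $\A$, observability is equivalent to \emph{(MSC)} and depends neither on $T$ nor on $V$.
\end{theorem}

The next two theorems give conditions that are easier to check. The first one contains both \cite[Theorem 1.4]{LNS25} and the case $B=0$, which (MGCC) does not cover in general.

\begin{theorem}\label{thm:boundary}
If $\Sigma_\gamma\subset\omega_\gamma$ for every $\gamma$, then \eqref{eq:obs} holds for every $T>0$.
\end{theorem}

For a small fixed $\delta>0$, whose value is immaterial, put $\Theta_m(r)=\int_r^\delta s^{-m/2}\dd s$.

\begin{theorem}\label{thm:explicit}
Assume that each $A_\gamma$ is constant or has no flat point, and let $T>0$. Then \eqref{eq:obs} holds if and only if each non-constant $A_\gamma$ has the following two properties.
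\begin{enumerate}[label=\emph{(C\arabic*)}]
\item At every local extremum $y_0$,
\[
\liminf_{r\to0}\frac1r\int_{y_0-r}^{y_0+r}\rho_\gamma\dd y>0 .
\]
\item For every arch $(y_-,y_+)$ with $m:=\max m(y_\pm)\ge2$,
\[
\liminf_{r\to0}\frac1{\Theta_m(r)}\sum_{\pm:\ m(y_\pm)=m}\ \int_r^\delta\rho_\gamma(y_\pm\mp s)\,s^{-m/2}\dd s>0 .
\]
\end{enumerate}
\end{theorem}

These results answer the questions left open in \cite{LNS25} as follows.

\begin{corollary}\label{cor:cases}
\begin{enumerate}
\item Let $y_0$ be a critical point of some $A_\gamma$, of finite or infinite order, such that $\rho_\gamma(y)\to0$ as $y\to y_0$. If $y_0$ is a strict local extremum, or the only critical point on its level, then \eqref{eq:obs} fails for every $T$.
\end{enumerate}
Assume now that $\omega$ is open and that every closed geodesic meets $\partial\omega$ in a set of zero length, as for a finite union of discs.
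\begin{enumerate}[resume]
\item Suppose that each $A_\gamma$ is constant or takes distinct values at distinct critical points. Then \eqref{eq:obs} holds if and only if $Z_\gamma\subset\omega_\gamma$ whenever $A_\gamma$ is not constant.
\item Suppose that $\A$ is analytic. Then \eqref{eq:obs} holds if and only if, whenever $A_\gamma$ is not constant, every $y_0\in Z_\gamma\setminus\omega_\gamma$ has odd order, and the next point on its level, on each side, belongs to $\omega_\gamma$ and has order at least $m(y_0)$.
\end{enumerate}
\end{corollary}

\textbf{Two toy models.} Let $\A=(a(y),0)$ in the standard coordinates. Then $A_\gamma$ is constant unless $\gamma$ is horizontal, and Theorem \ref{thm:explicit} gives the following.
\begin{itemize}
\item For $a=\sin^3y$, three arbitrarily thin horizontal strips around $y=\pm\pi/2$ and $y=\pi$ observe. Yet the critical point $y=0$ is far from all of them.
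\item For $a=\cos y$, the strip $\T\times(0,\pi)$ observes, while a disc inscribed in it does not. So the boundary case cannot be decided from the projection of $\omega$ alone.
\end{itemize}

One would like to remove the tameness assumption from Theorem \ref{thm:main}. This is impossible.

\begin{theorem}\label{thm:counter}
There are a smooth $\A$ and an open strip $\omega$ satisfying \emph{(MSC)} such that \eqref{eq:obs} fails for every $V$ and every $T$.
\end{theorem}

There is nevertheless an exact criterion that needs no assumption on $\A$. For $k\in|\mathbf n|^{-1}\Z$, consider
\[
P_{\gamma,k}=-\partial_y^2+(k-A_\gamma)^2+W_\gamma\qquad\text{on }\cH_{\gamma,k}=\{v\in L^2_{\rm loc}(\R):v(y+\ell)=e^{-\ii\theta_k}v(y)\},
\]
with the norm of $L^2(0,\ell)$. The smooth function $W_\gamma$ and the numbers $\theta_k$ are given explicitly in \S\ref{sec:gauge}. Put
\[
c_\gamma(T)=\liminf_{|k|\to\infty}\ \inf_{\|v\|=1}\int_0^T\!\!\int_0^\ell\rho_\gamma\,|e^{-\ii tP_{\gamma,k}}v|^2\dd y\dd t .
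\]

\begin{theorem}\label{thm:reduction}
Let $0<T<T'$.
\begin{enumerate}
\item If $c_\gamma(T)>0$ for every $\gamma$, then \eqref{eq:obs} holds at time $T'$.
\item If \eqref{eq:obs} holds at time $T$, then $c_\gamma(T')>0$ for every $\gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
For pairs that are not tame, the criterion of Theorem \ref{thm:reduction} is spectral rather than geometric, and we do not know whether it can depend on $T$ or $V$. Sets with empty interior are not treated here.
\end{remark}

\subsection{Control of the equation}
By duality \cite[Theorem 2.42]{Cor07}, \eqref{eq:obs} is equivalent to the exact controllability in $L^2(\T^2)$, at time $T$, of $\ii\partial_t\psi=H\psi+\mathbf 1_\omega f$ with $f\in L^2((0,T)\times\omega)$. For tame pairs, (MSC) therefore characterizes exact controllability in any given time.

\subsection{The role of the magnetic potential and the plan of the proof}
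A particle with large momentum $k$ along $\gamma$ moves transversally according to $-\partial_y^2-2kA_\gamma$, and its period is of order $|k|^{-1/2}$. During a fixed time it completes many oscillations, so the observation only sees the average $\mathfrak s(I)$. Close to a critical level, the period is dominated by the endpoints of highest order. This explains (C2).

Sections \ref{sec:spectral}--\ref{sec:freq} prove Theorem \ref{thm:reduction}. A commutator estimate shows that an unobserved sequence consists of a bounded number of modes $e^{\ii kx}v(y)$, and Nazarov's inequality separates these modes on the rough set $\omega$. Section \ref{sec:nec} proves the necessity of (MSC). Section \ref{sec:suff} proves its sufficiency, by WKB estimates along the arches and a blow-up at their endpoints. Theorem \ref{thm:counter} is proved in Section \ref{sec:opt}; it comes from reflection at a downward step, which has no classical counterpart. The appendix collects the one-dimensional tools.

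\subsection{Related results}
The reduction to one dimension by a normal form goes back to Burq and Zworski \cite{BZ12}. The transversal operator, and an averaging of the same accuracy as our Proposition \ref{prop:nf}, appear in \cite[Section 9]{LNS25}. The transversal scale $|k|^{1/2}$ and the role of critical points of averages were identified by Maci\`a and Rivi\`ere \cite{MR18}. Concentration of eigenfunctions at unstable or degenerate equilibria was studied in \cite{CP94,Cam06}, and the limit measures of a single well in \cite{LL22}. For non-zero flux, Morin and Rivi\`ere \cite{MR24} and Lechaux \cite{Lec26} prove equidistribution when the averaged field does not vanish. That assumption never holds for \eqref{eq:S}.

\section{Spectral reduction of the observability}\label{sec:spectral}

Let $P$ be self-adjoint and let $\cB$ be an operator of norm at most one. For $u\neq0$ set
\[
\cO_T(u)=\|u\|^{-2}\int_0^T\|\cB e^{-\ii tP}u\|^2\dd t .
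\]
We say that $u$ is \emph{localized} in a set if its spectral measure is supported there. The first lemma is a variant of the arguments of \cite{BZ04,RTTT05}.

\begin{lemma}\label{lem:window}
Let $0<T<T'$. There is a function $\eps(M)$, depending only on $T,T'$ and tending to $0$ as $M\to\infty$, with the following property. For all $u\ne0$ and $M>0$ there are $\mu\in\R$ and a unit vector $w$, localized both in $[\mu-M,\mu+M]$ and in the spectral support of $u$, such that $\cO_T(w)\le\cO_{T'}(u)+\eps(M)$.
\end{lemma}

\begin{proof}
Take $F\in C_c^\infty(-1,1)$ with $\int|F|^2=1$ and write $F(\tau)=\int\psi(s)e^{-\ii s\tau}\dd s$. Then $K=2\pi|\psi|^2$ has integral one. The vectors $u_\mu=F((P-\mu)/M)u$ satisfy $\int\|u_\mu\|^2\dd\mu/M=\|u\|^2$. Plancherel's theorem in $\mu$ gives
\[
\int\|\cB e^{-\ii tP}u_\mu\|^2\frac{\dd\mu}M=\int MK(Ms)\|\cB e^{-\ii(t+s)P}u\|^2\dd s .
\]
Let $t_0=(T'-T)/2$ and integrate over $t_0<t<t_0+T$. The result is at most $(\cO_{T'}(u)+\eps(M))\|u\|^2$, where $\eps(M)=T\int_{|s|>Mt_0}K$. Hence we can take $w=e^{-\ii t_0P}u_\mu/\|u_\mu\|$ for some $\mu$.
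\end{proof}

\begin{lemma}\label{lem:unique}
Assume that $P$ is bounded below, has compact resolvent, and has no eigenvector in $\ker\cB$. If $\cB e^{-\ii tP}u=0$ for all $t$ in an interval, then $u=0$.
\end{lemma}

\begin{proof}
The function $t\mapsto\cB e^{-\ii tP}u$ is continuous for $\operatorname{Im}t\le0$ and holomorphic for $\operatorname{Im}t<0$. By the reflection principle it vanishes identically. Averaging it against $e^{\ii\mu t}$ over long intervals gives $\cB\mathbf 1_{\{\mu\}}(P)u=0$ for every $\mu$.
\end{proof}

Lemma \ref{lem:unique} applies to $P=H$ and $\cB=\mathbf 1_\omega$, since an eigenfunction of $H$ cannot vanish on a non-empty open set \cite{Aro57}.

\begin{proposition}\label{prop:bad}
If \eqref{eq:obs} fails at time $T'$ and $T<T'$, there are $\lambda_n\to\infty$ and unit vectors $u_n$ such that $\cO_T(u_n)\to0$ and
\begin{equation}\label{eq:loc}
u_n\text{ is localized in }[\lambda_n^2-\lambda_n^{1/4},\lambda_n^2+\lambda_n^{1/4}].
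\end{equation}
\end{proposition}

\begin{proof}
Take unit vectors with $\cO_{T'}\to0$. By Lemma \ref{lem:unique} they tend weakly to $0$. After changing them by $o(1)$, we may therefore assume that they are localized in $[\Lambda_n,\infty)$ with $\Lambda_n\to\infty$. Apply Lemma \ref{lem:window} with $M=\Lambda_n^{1/10}$.
\end{proof}

\section{Normal form reduction}\label{sec:nf}

In this section $\gamma$ is fixed. We omit it from the notation and write $a=A_\gamma$.

\subsection{Gauge transformation}\label{sec:gauge}
In the coordinates $(x,y)$, the period lattice is generated by $(L,0)$ and by a vector $(x_0,\ell)$. Let $A_1,A_2$ be the components of $\A$. If $\avg f=0$, let $\partial_x^{-1}f$ be the primitive in $x$ with zero average; it is again a function on $\T^2$. Put
\begin{gather*}
g=\partial_x^{-1}(A_1-a),\qquad G=g+\int_0^y\avg{A_2},\qquad\alpha=A_2-\partial_yG,\\
W=\avg{V+\alpha^2},\qquad\theta_k=kx_0+\int_0^\ell\avg{A_2}.
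\end{gather*}
Then $\A-\nabla G=(a,\alpha)$ and $\avg\alpha=0$. Thus
\begin{equation}\label{eq:gauge}
e^{-\ii G}He^{\ii G}=(D_x-a)^2+D_y^2+W-2\alpha D_y+q,
\end{equation}
where $q=\ii\partial_y\alpha+\alpha^2+V-W$ satisfies $\avg q=0$. The maps
\[
\iota_k:\cH_k\to L^2(\T^2),\qquad\iota_kv=L^{-1/2}e^{\ii(G+kx)}v(y),
\]
are isometries, and $L^2(\T^2)$ is the orthogonal sum of their ranges. Moreover $\int_\omega|\iota_kv|^2=\int_0^\ell\rho|v|^2$. We shall often write
\begin{equation}\label{eq:Pk}
P_k=k^2-\partial_y^2+\kappa a+\widetilde W,\qquad\kappa=-2k,\qquad\widetilde W=a^2+W .
\end{equation}

\subsection{Averaging}
Let $\Pi_{k,R}$ be the spectral projector of $P_k$ on $(-\infty,k^2+R|k|]$.

\begin{proposition}\label{prop:nf}
For $R>0$, $|k|\ge1$ and $t\in\R$,
\[
\big\|(e^{-\ii tH}\iota_k-\iota_ke^{-\ii tP_k})\Pi_{k,R}\big\|\le C_R(1+|t|)|k|^{-1/2}.
\]
\end{proposition}

\begin{proof}
On the range of $\Pi_{k,R}$, the operator $P_k-k^2$ has norm $O(|k|)$. By \eqref{eq:Pk} and interpolation, a unit vector $v$ in this range satisfies $\|D_y^jv\|\le C_R|k|^{j/2}$ for $j\le4$. By \eqref{eq:gauge}, conjugation by $e^{\ii(G+kx)}$ turns $H$ into $P_k+\mathcal N$, where
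\[
\mathcal N=2(k-a)D_x+D_x^2-2\alpha D_y+q .
\]
Let $\Gamma=k^{-1}g_1D_y+k^{-2}g_2D_y^2+k^{-1}g_0$, with $g_j\in C^\infty(\T^2)$ to be chosen. Then $\|\Gamma v\|=O(|k|^{-1/2})$, and
\[
(P_k+\mathcal N)(1+\Gamma)v-(1+\Gamma)P_kv=\mathcal Nv+[P_k,\Gamma]v+\mathcal N\Gamma v .
\]
Up to errors $O(|k|^{-1/2})$ in $L^2$, the three terms are
\begin{align*}
\mathcal Nv&=-2\alpha D_yv+qv,\\
[P_k,\Gamma]v&=2k^{-1}(D_yg_1)D_y^2v-2\ii a'g_1v,\\
\mathcal N\Gamma v&=2(D_xg_1)D_yv+2k^{-1}(D_xg_2-\alpha g_1)D_y^2v+2(D_xg_0)v .
\end{align*}
Their sum vanishes if
\[
D_xg_1=\alpha,\qquad D_xg_2=\alpha g_1-D_yg_1,\qquad2D_xg_0=2\ii a'g_1-q .
\]
Solve the first equation with $\avg{g_1}=0$. The other two are then solvable, because $\avg{\alpha g_1}=\frac12\avg{D_x(g_1^2)}=0$. Hence $Uv=L^{-1/2}e^{\ii(G+kx)}(1+\Gamma)v$ defines an operator for which $U-\iota_k$ and $HU-UP_k$ are $O(|k|^{-1/2})$ on the range of $\Pi_{k,R}$. Duhamel's formula concludes the proof.
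\end{proof}

\begin{lemma}\label{lem:bad1d}
If $c_\gamma(T')=0$ and $T<T'$, there are $|k_n|\to\infty$, $\mu_n=O(|k_n|)$ and unit vectors $v_n\in\cH_{k_n}$, localized within distance $\log|k_n|$ of $k_n^2+\mu_n$, such that $v_n(t)=e^{-\ii tP_{k_n}}v_n$ satisfies
\begin{equation}\label{eq:bad1d}
\int_0^T\!\!\int_0^\ell\rho|v_n(t)|^2\to0,\qquad\sup_t\|(-\partial_y^2+\kappa_na-\mu_n)v_n(t)\|\le C\log|\kappa_n| .
\end{equation}
\end{lemma}

\begin{proof}
Lemma \ref{lem:window}, with $\cB=\rho^{1/2}$ and $M=\log|k_n|$, gives everything except the bound on $\mu_n$. By \eqref{eq:Pk}, $\mu_n\ge-C|k_n|$. If $\mu_n/|k_n|\to\infty$ along a subsequence, Corollary \ref{cor:high} contradicts \eqref{eq:bad1d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(ii)]
Suppose that $c_\gamma(T')=0$. The vectors $v_n$ of Lemma \ref{lem:bad1d} lie in the range of $\Pi_{k_n,R}$ for a fixed $R$. By Proposition \ref{prop:nf}, the initial data $\iota_{k_n}v_n$ violate \eqref{eq:obs} at time $T$.
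\end{proof}

\section{Frequency localization}\label{sec:freq}

In this section $u_n$ are unit vectors satisfying \eqref{eq:loc}, and $\lambda=\lambda_n\to\infty$. Since $H+\Delta$ has order one,
\begin{equation}\label{eq:shell}
\|Du_n\|+\|(|D|^2-\lambda^2)u_n\|\le C\lambda .
\end{equation}
For a smooth function $F$ and a Lipschitz multiplier $s$, expanding $F$ in Fourier series gives
\begin{equation}\label{eq:comm}
\|[F,s(D)]\|\le C_F\operatorname{Lip}(s).
\end{equation}

\subsection{Non-resonant frequencies}

\begin{lemma}\label{lem:nonres}
Let $j\in\Z^2\setminus\{0\}$ and $r_n/\lambda^{1/2}\to\infty$. Let $\chi_n:\R^2\to[0,1]$ be supported in $\{|j\cdot\zeta|\ge r_n\}$, with $\operatorname{Lip}(\chi_n)\le C/r_n$. Then $\langle e^{\ii j\cdot z}\chi_n(D)u_n,\chi_n(D)u_n\rangle\to0$.
\end{lemma}

\begin{proof}
Let $s=\chi_n^2/(2j\cdot\zeta+|j|^2)$ and $S=e^{\ii j\cdot z}s(D)$. Then $|s|\le C/r_n$ and $\operatorname{Lip}(s)\le C/r_n^2$. We have
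\[
[-\Delta,S]=e^{\ii j\cdot z}\chi_n^2(D),\qquad[\A\cdot D,S]=(\A\cdot j)S+e^{\ii j\cdot z}[\A,s(D)]\cdot D .
\]
By \eqref{eq:shell} and \eqref{eq:comm}, $\|[H+\Delta,S]u_n\|\le C(r_n^{-1}+\lambda r_n^{-2})\to0$. By \eqref{eq:loc}, $|\langle[H,S]u_n,u_n\rangle|\le C\lambda^{1/4}/r_n\to0$. Hence $\langle e^{\ii j\cdot z}\chi_n^2(D)u_n,u_n\rangle\to0$, and one more use of \eqref{eq:comm} gives the claim.
\end{proof}

\subsection{Reduction to finitely many modes}
Fix a non-zero smooth function $0\le\varphi\le1$ supported in the interior of $\omega$. Choose a real trigonometric polynomial $b\le\varphi^2$ with mean $b_0>0$. Let $\cG$ be the finite set of directions orthogonal to a non-zero frequency of $b$. Put $J_0=2\|\A\|_\infty+1$ and
\begin{gather*}
\cK_\gamma(J)=\{k\in|\mathbf n|^{-1}\Z:\ \big||k|-\lambda\big|\le J\},\\
Q_{\gamma,k}=\mathbf 1_{[\lambda^2-2\lambda^{1/4},\,\lambda^2+2\lambda^{1/4}]}(P_{\gamma,k}),\qquad v_{\gamma,k}=Q_{\gamma,k}\iota_{\gamma,k}^*u_n .
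\end{gather*}
These objects depend on $n$, but the cardinality of $\cK_\gamma(J)$ stays bounded.

\begin{proposition}\label{prop:modes}
If $\|u_n\|_{L^2(\omega)}\to0$, then
\[
\Big\|u_n-\sum_{\gamma\in\cG}\sum_{k\in\cK_\gamma(J_0)}\iota_{\gamma,k}v_{\gamma,k}\Big\|\to0,\qquad\sum_{\gamma\in\cG}\sum_{k\in\cK_\gamma(J_0)}\int_0^\ell\rho_\gamma|v_{\gamma,k}|^2\to0 .
\]
\end{proposition}

\begin{proof}
Write $\zeta=\xi_\gamma\gamma+\eta_\gamma\gamma^\perp$. Take $\chi_0\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$.

\smallskip\emph{Step 1: localization in caps.} Let $r_n/\lambda^{1/2}\to\infty$ and $\chi_n=\prod_{\gamma\in\cG}(1-\chi_0(\eta_\gamma/r_n))$. Lemma \ref{lem:nonres} applies to every non-zero frequency of $b$. With \eqref{eq:comm}, this gives
\[
b_0\|\chi_n(D)u_n\|^2\le\|\varphi\chi_n(D)u_n\|^2+o(1)\le\|\varphi u_n\|^2+o(1)\to0 .
\]
This holds for every such $r_n$ and along every subsequence. Together with \eqref{eq:shell}, it shows that the Fourier mass of $u_n$ outside the caps
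\[
\mathcal C_\gamma(R)=\{|\eta_\gamma|\le R\lambda^{1/2},\ \big||\xi_\gamma|-\lambda\big|\le R\},\qquad\gamma\in\cG,
\]
tends to $0$ when $n\to\infty$ and then $R\to\infty$.

Let $\chi^\gamma=\chi_0(\eta_\gamma/\lambda^{3/4})(1-\chi_0(4\xi_\gamma/\lambda))$ and $u^\gamma=\chi^\gamma(D)u_n$. For large $n$, $\chi^\gamma$ equals $1$ on $\mathcal C_\gamma(R)$, and the supports of the different $\chi^\gamma$ are at distance at least $c\lambda$ from each other. Thus $u_n=\sum_\gamma u^\gamma+o(1)$. Next,
\[
\sum_{k\in\cK_\gamma(J)}\iota_{\gamma,k}\iota_{\gamma,k}^*=e^{\ii g}\,\mathbf 1_{\cK_\gamma(J)}(D_x)\,e^{-\ii g},
\]
and $|\xi_\gamma|\le(1-c)\lambda$ on $\mathcal C_{\gamma'}(R)$ when $\gamma'\ne\gamma$. Approximating $e^{-\ii g}$ uniformly by trigonometric polynomials, we obtain
\begin{gather}
\lim_{J\to\infty}\limsup_{n\to\infty}\Big\|u^\gamma-\sum_{k\in\cK_\gamma(J)}\iota_{\gamma,k}\iota_{\gamma,k}^*u^\gamma\Big\|=0,\label{eq:tight}\\
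\iota_{\gamma,k}^*u^\gamma=\iota^*_{\gamma,k}u_n+o(1)\qquad\text{for }k\in\cK_\gamma(J),\ J\text{ fixed}.\label{eq:same}
\end{gather}

\emph{Step 2: each mode is spectrally localized.} Fix $\gamma$ and $J$, let $k\in\cK_\gamma(J)$, and omit $\gamma$. We claim that
\begin{equation}\label{eq:vk}
\iota_k^*u_n=v_k+o(1).
\end{equation}
Take $R$ so large that $\lambda^2+2\lambda^{1/4}\le k^2+R|k|/2$. By \eqref{eq:gauge} and \eqref{eq:shell}, $\|(P_k-\lambda^2)\iota_k^*u_n\|\le C\lambda$. Hence $\|(1-\Pi_{k,R})\iota_k^*u_n\|\le C/R$.

Let $F_n(\tau)=\chi_0((\tau-\lambda^2)/\lambda^{1/4})$, so that $F_n(H)u_n=u_n$. We have $F_n(\tau)=\int\psi_n(t)e^{-\ii t\tau}\dd t$ with $\int(1+|t|)|\psi_n|\le C$. Proposition \ref{prop:nf} therefore gives $\|(F_n(H)\iota_k-\iota_kF_n(P_k))\Pi_{k,R}\|\to0$. Taking adjoints, $\Pi_{k,R}\iota_k^*u_n=F_n(P_k)\iota_k^*u_n+o(1)$. The right side is within $o(1)$ of the range of $Q_k$, so $\Pi_{k,R}\iota_k^*u_n=v_k+o(1)$. Letting $R\to\infty$ proves \eqref{eq:vk}.

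\smallskip\emph{Step 3: only the modes in $\cK_\gamma(J_0)$ survive.} If $|k|>\lambda+J_0$, then $P_k\ge(\lambda+1)^2-C$, so $v_k=0$ for large $n$.

By \eqref{eq:comm}, $\varphi u^\gamma\to0$. Lemma \ref{lem:nonres} applies to $\chi^\gamma$, with $r_n=\lambda^{3/4}$, for every $j$ such that $j\cdot\gamma\ne0$. These are the only frequencies of $\varphi^2-\avg{\varphi^2}$, so $\int\avg{\varphi^2}|u^\gamma|^2\to0$. By \eqref{eq:same} and \eqref{eq:vk}, $\int\avg{\varphi^2}|v_k|^2\to0$ for $k\in\cK_\gamma(J)$. If $|k|<\lambda-J_0$, then $\mu=\lambda^2-k^2$ satisfies $\mu\ge2J_0|k|\ge2|\kappa|\|a\|_\infty$. Also $\|(-\partial_y^2+\kappa a-\mu)v_k\|\le C\lambda^{1/4}$. Corollary \ref{cor:high}, with the weight $\avg{\varphi^2}$, gives $v_k\to0$.

Letting $J\to\infty$ in \eqref{eq:tight}, we find
\[
u^\gamma=w^\gamma+o(1),\qquad w^\gamma:=\sum_{k\in\cK_\gamma(J_0)}\iota_{\gamma,k}v_{\gamma,k}.
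\]
This is the first assertion.

\smallskip\emph{Step 4: separation of the modes on $\omega$.} For $\gamma\ne\gamma'$, the projection $\T^2\to\Sg\times\mathbb S_{\gamma'}$ is a surjective homomorphism, so it preserves the normalized Haar measures. Hence $w^\gamma\overline{w^{\gamma'}}$ is bounded in $L^2(\T^2)$. It differs by $o(1)$ in $L^1$ from $u^\gamma\overline{u^{\gamma'}}$, which has no frequency smaller than $c\lambda$. It therefore tends weakly to $0$ in $L^2$. Testing against $\mathbf 1_\omega$ gives
\[
\sum_\gamma\|w^\gamma\|^2_{L^2(\omega)}=\|u_n\|^2_{L^2(\omega)}+o(1)\to0 .
\]

Nazarov's inequality \cite{Naz93} states that a trigonometric polynomial $f$ with at most $N$ non-zero coefficients $c_k$ satisfies $\sum|c_k|\le(C/|X|)^{N-1}\sup_X|f|$, for every subset $X$ of the circle with normalized measure $|X|>0$. Here $C$ is an absolute constant. Apply it to the part of $X$ where $|f|^2$ is at most twice its mean over $X$; this part has measure at least $|X|/2$. We get
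\[
\int_X|f|^2\ge c_N|X|^{2N-1}\sum|c_k|^2 .
\]
Use this in the variable $x$ on each closed geodesic of direction $\gamma$, with $N\ge\#\cK_\gamma(J_0)$ fixed, and integrate in $y$. It follows that $\sum_k\int\rho_\gamma^{2N-1}|v_{\gamma,k}|^2\to0$. H\"older's inequality gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}(i)]
Suppose that \eqref{eq:obs} fails at time $T'$, and take $u_n$ from Proposition \ref{prop:bad}. Along a subsequence, $\|e^{-\ii tH}u_n\|_{L^2(\omega)}\to0$ for almost every $t\in(0,T)$. For these $t$, Proposition \ref{prop:modes} applies to $e^{-\ii tH}u_n$. By the adjoint of Proposition \ref{prop:nf}, the corresponding modes are
\[
Q_{\gamma,k}\iota_{\gamma,k}^*e^{-\ii tH}u_n=e^{-\ii tP_{\gamma,k}}v_{\gamma,k}+o(1).
\]
By dominated convergence, $\int_0^T\!\int\rho_\gamma|e^{-\ii tP_{\gamma,k}}v_{\gamma,k}|^2\to0$ for $\gamma\in\cG$ and $k\in\cK_\gamma(J_0)$. Since $c_\gamma(T)>0$, all these $v_{\gamma,k}$ tend to $0$. The first assertion of Proposition \ref{prop:modes} now gives $\|e^{-\ii tH}u_n\|\to0$, which is absurd.
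\end{proof}

\section{Necessity of the sojourn condition}\label{sec:nec}

From now on $\gamma$ is fixed, $a=A_\gamma$ and $\rho=\rho_\gamma$. In view of Theorem \ref{thm:reduction}(ii), the next proposition proves Theorem \ref{thm:main}(i).

\begin{proposition}\label{prop:nec}
For every regular arch $I$ and every $T>0$, we have $c_\gamma(T)\le T\,\mathfrak s(I)$.
\end{proposition}

\begin{proof}
Both signs of $\kappa$ are available. Replacing $(\kappa,a)$ by $(-\kappa,-a)$ if needed, we may assume that $a<E$ on $I$ and let $\kappa=\hbar^{-2}\to+\infty$. Choose an open interval $I'\supset\overline I$, of length less than $\ell$, with $a>E$ on $\overline{I'}\setminus\overline I$.

Consider $-\hbar^2\partial_y^2+a+\hbar^2\widetilde W$ on $I'$, with Dirichlet conditions. A bump function of width $\hbar^{1/2}$ centred at $y_+$ is a quasimode with energy $E$ and error $O(\hbar^{1/2})$. So there are normalized eigenfunctions $v_\hbar$ with eigenvalues $E_\hbar\to E$. For $\chi\in C^\infty(\overline{I'})$,
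\[
\int\hbar^2|(\chi v_\hbar)'|^2+\int(a+\hbar^2\widetilde W-E_\hbar)\chi^2|v_\hbar|^2=\hbar^2\int\chi'^2|v_\hbar|^2 .
\]
Iterating this with cutoffs supported away from $\overline I$ shows that $v_\hbar=O(\hbar^\infty)$ in $H^1$ near $\partial I'$. Cut $v_\hbar$ off near $\partial I'$ and extend it quasi-periodically. We obtain $\tilde v\in\cH_k$ with $\|\tilde v\|\to1$ and $\|(P_k-k^2-\kappa E_\hbar)\tilde v\|\to0$. Hence $c_\gamma(T)\le T\limsup\int\rho|v_\hbar|^2$.

By Lemma \ref{lem:measure}, $|v_\hbar|^2\dd y$ converges to the probability measure proportional to $\mathbf 1_I|a-E|^{-1/2}\dd y$, and $v_\hbar$ is locally uniformly bounded in $I$. The convergence can therefore be tested against the bounded function $\rho$, which gives $\int\rho|v_\hbar|^2\to\mathfrak s(I)$.
\end{proof}

We record that, as $r\to0$,
\begin{equation}\label{eq:Theta}
\Theta_1(r)\approx1,\qquad\Theta_2(r)\approx\log(1/r),\qquad\Theta_m(r)\approx r^{1-m/2}\quad(m\ge3),
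\end{equation}
where $\approx$ denotes a two-sided bound up to positive constants.

\begin{lemma}\label{lem:explicit}
Assume \emph{(MSC)}, and let $E$ be a level without flat points. Then \emph{(C1)} and \emph{(C2)} hold for the extrema and the arches at level $E$.
\end{lemma}

\begin{proof}
Let $y_0$ be an extremum of order $m$. For small $r$, it lies in a regular arch $I\subset(y_0-Cr,y_0+Cr)$ at one of the levels $E\pm r^m$. In the variable $s=(y-y_0)/r$, the function $r^{-m}(a-E)$ converges in $C^1_{\rm loc}$ to a multiple of $s^m$. The normalized weight defining $\mathfrak s(I)$ is therefore bounded in $L^{3/2}(\mathrm ds)$. By H\"older's inequality, $\mathfrak s(I)^3\le C'\int_{-C}^C\rho(y_0+rs)\dd s$, which gives (C1).

Let $I$ be an arch at level $E$ with $m=\max m(y_\pm)\ge2$, and put $h=|a-E|$. For small $\eps$, the set $I_\eps=I\cap\{h>\eps\}$ is a regular arch, so
\[
\int_{I_\eps}\rho\,(h-\eps)^{-1/2}\ge c\int_{I_\eps}(h-\eps)^{-1/2}.
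\]
Average this inequality over the parameter range $(\eps,2\eps)$. The averaged weight is at most $4h^{-1/2}$ on $I_\eps$ and at least $h^{-1/2}$ on $I_{2\eps}$. Thus
\[
4\int_{I_\eps}\rho\,h^{-1/2}\ge c\int_{I_{2\eps}}h^{-1/2}\approx\Theta_m(\eps^{1/m}).
\]
By \eqref{eq:Theta}, the middle of $I$ and an endpoint of order less than $m$ contribute $o(\Theta_m(\eps^{1/m}))$ to the left side. What remains is (C2), with $r$ a small multiple of $\eps^{1/m}$.
\end{proof}

\section{Transversal observability}\label{sec:suff}

\begin{proposition}\label{prop:suff}
Assume that, for every $E\in\R$,
\begin{equation}\label{eq:N}
\int_I\rho>0\quad\text{for every connected component $I$ of }\{a\ne E\},
\end{equation}
and that one of the following holds:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $a^{-1}(E)$ is non-empty and has no flat point, and \emph{(C1)}, \emph{(C2)} hold at level $E$;
\item $\Sigma_\gamma\cap a^{-1}(E)\subset\omega_\gamma$.
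\end{enumerate}
Then $c_\gamma(T)>0$ for every $T>0$.
\end{proposition}

Suppose that $c_\gamma(2T)=0$, and take the sequences of Lemma \ref{lem:bad1d}. The hypotheses are unchanged when $a$ is replaced by $-a$. After extracting a subsequence, we may thus assume that
\[
\kappa=\kappa_n\to+\infty,\qquad\mu_n/\kappa\to E,\qquad\int\rho|v_n(t)|^2\to0\ \text{ for a.e. }t\in(0,T).
\]
We derive a contradiction in each of the two cases.

\subsection{Levels without flat points}
Assume (a). Fix one of the above times $t$ and write $v_n$ for $v_n(t)$. Then
\[
-v_n''+(\kappa a-\mu_n)v_n=f_n,\qquad\|f_n\|\le C\log\kappa,\qquad\|v_n\|=1,\qquad\int\rho|v_n|^2\to0 .
\]
The set $a^{-1}(E)$ is finite. To each of its points of order $m$ we attach the scale
\[
r_m=\max\big(\kappa^{-1/(m+2)},\eps_n^{1/m}\big),\qquad\eps_n=|\mu_n/\kappa-E|\to0 .
\]
The \emph{$K$-core} of the point is its $Kr_m$-neighbourhood. If $K\ge K_0$ and $n$ is large, then $|a-E|\ge2\eps_n$ outside the $K$-cores. There, $\kappa a-\mu_n$ is comparable to $\kappa(a-E)$ and has the same sign. At distance $s\ge Kr_m$ from a point of order $m$ we have
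\begin{equation}\label{eq:scale}
\kappa s^{m+2}\ge K^3 .
\end{equation}
Moreover, \eqref{eq:Theta} implies, for fixed $K$,
\begin{equation}\label{eq:dominant}
\Theta_{m'}(Kr_{m'})=o\big(\Theta_m(Kr_m)\big)\qquad\text{if }m'<m .
\end{equation}
Indeed, $\Theta_m(Kr_m)$ is of order $1$ for $m=1$, of order $\min(\log\kappa,\log\eps_n^{-1})$ for $m=2$, and of order $\min(\kappa^{1/2-2/(m+2)},\eps_n^{1/m-1/2})$ for $m\ge3$. In Steps 1 and 2 the constants do not depend on $K$, provided that $n$ is large enough in terms of $K$.

\smallskip\emph{Step 1: arches on which $a<E$.} Let $J_n$ be such an arch with the $K$-cores removed, and let $m$ be the larger of the orders of its endpoints. We apply Lemma \ref{lem:WKB} on $J_n$ with $p=(\mu_n-\kappa a)^{1/2}$. At distance $s$ from an endpoint of order $m'$,
\[
p\approx\kappa^{1/2}s^{m'/2},\qquad|p'|\le Cp/s,\qquad|p''|\le Cp/s^2 .
\]
By \eqref{eq:scale}, both $\cV$ and $\sup|p'|/p^2$ are at most $CK^{-3/2}$. Clearly $\int_{J_n}p\to\infty$. By \eqref{eq:dominant},
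\[
\tau=\int_{J_n}\frac{\dd y}p\approx\kappa^{-1/2}\Theta_m(Kr_m).
\]
This is bounded by a negative power of $\kappa$, so $\tau\|f_n\|\to0$. Finally, (C2) if $m\ge2$, or \eqref{eq:N} if $m=1$, gives $\int_{J_n}\rho/p\ge\theta\tau$ with $\theta>0$ \emph{independent of $K$}. We can therefore fix $K=K_1$ so large that Lemma \ref{lem:WKB}(ii) applies. It yields
\begin{equation}\label{eq:allowed}
v_n\to0\text{ in $L^2$ on the part of $\{a<E\}$ outside the $K_1$-cores.}
\end{equation}

\emph{Step 2: arches on which $a>E$.} Let $\psi$ be a cutoff on such an arch that vanishes on the $K$-cores, equals $1$ outside the $2K$-cores, and satisfies $|\psi'|\le C/s$. Put $\chi=\psi\,(\kappa(a-E))^{-1/2}$. Multiplying the equation by $\chi^2\bar v_n$ gives
\[
\frac12\int\psi^2|v_n|^2\le\int(\kappa a-\mu_n)\chi^2|v_n|^2\le\int\chi'^2|v_n|^2+\|f_n\|\sup\chi^2 .
\]
By \eqref{eq:scale}, $\chi'^2\le CK^{-3}$. Also $\sup\chi^2$ is bounded by a negative power of $\kappa$. So the mass of $v_n$ in $\{a>E\}$ outside the $2K$-cores is at most $CK^{-3}+o(1)$.

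\smallskip\emph{Step 3: the cores.} Let $y_0\in a^{-1}(E)$ have order $m$, and put $r=r_m$. The functions $w_n(s)=r^{1/2}v_n(y_0+rs)$ are bounded in $L^2_{\rm loc}(\R)$. We claim that they tend to $0$ in that space. They solve
\[
-\hbar_n^2w_n''+U_nw_n=\hbar_n^2r^{5/2}f_n(y_0+rs),
\]
where
\[
\hbar_n^2=\frac1{\kappa r^{m+2}}\le1,\qquad U_n(s)=\frac{a(y_0+rs)-\mu_n/\kappa}{r^m}.
\]
The right side is $o(\hbar_n)$ in $L^2_{\rm loc}$, because $\hbar_nr^2=\kappa^{-1/2}r^{1-m/2}$ is bounded by a negative power of $\kappa$. Along a subsequence, $\hbar_n\to\hbar\in[0,1]$ and $U_n\to U=\beta s^m-e$ in $C^\infty_{\rm loc}$, with $\beta\ne0$ and $|e|\le1$. There are two regimes.
\begin{itemize}
\item If $\hbar>0$, then $w_n$ is bounded in $H^2_{\rm loc}$. A subsequence converges locally uniformly to a solution $w$ of $-\hbar^2w''+Uw=0$.
\item If $\hbar=0$, then $r^m=\eps_n$ for large $n$. Thus $|e|=1$, all zeros of $U$ are simple, and Lemma \ref{lem:measure} applies.
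\end{itemize}

Suppose first that $y_0$ is not a local minimum. Then $\beta s^m\to-\infty$ at one end of $\R$ at least, and \eqref{eq:allowed} shows that $w_n\to0$ in $L^2_{\rm loc}$ near every such end. If $\hbar>0$, then $w$ vanishes on a half-line, so $w=0$. If $\hbar=0$, every component of $\{U<0\}$ reaches such an end, so every limit measure of $|w_n|^2$ vanishes.

Suppose now that $y_0$ is a local minimum, and put $\rho_n(s)=\rho(y_0+rs)$. Then $\int\rho_n|w_n|^2\to0$ on compact sets, while (C1) gives $\liminf\int_{-\eta}^\eta\rho_n>0$ for every $\eta>0$. If $\hbar>0$, take a weak-$*$ limit $\rho_\infty\neq0$ of $\rho_n$. We get $\rho_\infty|w|^2=0$, so $w$ vanishes on a set of positive measure and $w=0$. If $\hbar=0$, the set $\{U<0\}$ is empty or is an interval around $0$, and every limit measure vanishes by Lemma \ref{lem:measure}. The claim follows.

\smallskip
The three steps give $1=\|v_n\|^2\le CK^{-3}+o(1)$ for every large $K$. This is a contradiction.

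\subsection{Levels whose critical boundary is observed}
Assume (b). For almost every $t$, apply Lemma \ref{lem:measure} to $v_n(t)$, with $\hbar_n=\kappa^{-1/2}$ and $U=a-E$. By \eqref{eq:N}, every limit measure of $|v_n(t)|^2$ vanishes on $\{a\neq E\}$. It also vanishes at the simple zeros of $a-E$, which are countable, and on $\omega_\gamma$. So it is carried by the compact set
\[
X=\big(Z_\gamma\cap a^{-1}(E)\big)\setminus\omega_\gamma .
\]
By (b), $X$ is contained in the interior of $Z_\gamma$, and is covered by finitely many open intervals $\Omega$ on which $a=E$ and whose endpoints lie in $\omega_\gamma$. If $a$ is not constant, we take components of the interior of $Z_\gamma$. If $a\equiv E$, we take $\Omega=(y_1,y_1+\ell)$ with $y_1\in\omega_\gamma$.

The mass of $v_n(t)$ outside these intervals tends to $0$ for almost every $t$. On each of them, $w_n=e^{\ii t(k_n^2+\kappa E)}v_n(t)$ satisfies the hypotheses of the lemma below. Hence $\int\psi(t)^2\|v_n(t)\|^2\dd t\to0$ for every $\psi\in C_c^\infty(0,T)$. This contradiction completes the proof of Proposition \ref{prop:suff}.

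\begin{lemma}
Let $\Omega$ be a bounded open interval, and $N$ its intersection with an open neighbourhood of $\partial\Omega$. Let $w_n$ be bounded in $L^\infty((0,T);L^2(\Omega))$ and solve $\ii\partial_tw_n=(-\partial_y^2+\widetilde W)w_n$. If $w_n\to0$ in $L^2((0,T)\times N)$, then $\psi w_n\to0$ in $L^2((0,T)\times\Omega)$ for every $\psi\in C_c^\infty(0,T)$.
\end{lemma}

\begin{proof}
A weak limit of $w_n$ vanishes on $(0,T)\times N$, so it solves the Dirichlet problem on $\Omega$. By Lemma \ref{lem:unique} it is zero. Let $z_n(\mu,y)=\int e^{\ii t\mu}\psi(t)w_n(t,y)\dd t$. Then
\[
-\partial_y^2z_n-\mu z_n=F_n,\qquad F_n=-\int e^{\ii t\mu}(\ii\psi'+\psi\widetilde W)w_n\dd t .
\]
The sequence $F_n$ is bounded in $L^2(\R\times\Omega)$ and in $L^\infty(\R;L^2(\Omega))$. For $|\mu|\le K$, $z_n(\mu)$ is bounded in $H^2(\Omega)$ and tends weakly to $0$. Therefore $\int_{|\mu|\le K}\|z_n(\mu)\|^2\dd\mu\to0$. For large $|\mu|$,
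\[
\|z_n(\mu)\|^2_{L^2(\Omega)}\le C\|z_n(\mu)\|^2_{L^2(N)}+C|\mu|^{-1}\|F_n(\mu)\|^2 .
\]
For $\mu>0$ this is Lemma \ref{lem:WKB}(ii) with constant $p$. For $\mu<0$, multiply the equation by $\chi^2\bar z_n$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $\Omega\setminus N$. Plancherel's theorem now gives $\limsup\|\psi w_n\|^2\le C/K$ for every large $K$.
\end{proof}

\subsection{End of the proofs}
By Theorem \ref{thm:reduction}(i), observability holds in every time as soon as the hypotheses of Proposition \ref{prop:suff} hold in every direction. Note that \eqref{eq:N} is automatic when $I=\Sg$, and that an empty level satisfies (b).

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By Sard's theorem every arch contains a regular arch, so (MSC) implies \eqref{eq:N}. By tameness, a level that does not satisfy (b) has no flat point. It then satisfies (a), by Lemma \ref{lem:explicit}.
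\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Every level satisfies (b). In an arch at level $E$, consider the compact set on which $|a-E|$ is maximal. Its boundary points belong to $\Sigma_\gamma\subset\omega_\gamma$, which gives \eqref{eq:N}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Necessity follows from Theorem \ref{thm:main}(i) and Lemma \ref{lem:explicit}. Conversely, if $a$ is constant, every level satisfies (b) and \eqref{eq:N}. Otherwise every non-empty level satisfies (a), and \eqref{eq:N} follows from (C1), because every arch contains a local extremum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
For (i) we show that (MSC) fails. If $y_0$ is a strict local extremum, Sard's theorem provides regular arches shrinking to $y_0$, and $\mathfrak s\to0$ along them.

Suppose instead that $y_0$ is the only critical point at the level $E=a(y_0)$. Choose $y_n\downarrow y_0$ such that $E_n=a(y_n)$ is a regular value. Let $I_n\subset(y_0,y_0+\ell)$ be the regular arch at level $E_n$, with endpoint $y_n$, on which $|a-E|>|E_n-E|$. On $I_n$ we have $|a-E_n|\le|a-E|\le C(y-y_0)^2$. Fix $\eta>0$. Either $I_n\subset(y_0,y_0+\eta)$, or $I_n\supset(y_n,y_0+\eta)$. In the second case
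\[
\int_{I_n}|a-E_n|^{-1/2}\ge c\log\frac\eta{y_n-y_0}\to\infty,
\]
while the part of this integral at distance at least $\eta$ from $y_0$ in $\Sg$ stays bounded, since $a-E$ has only simple zeros there. In both cases $\limsup\mathfrak s(I_n)\le\sup_{0<|y-y_0|<\eta}\rho$. Now let $\eta\to0$.

Under the additional assumption on $\omega$, the function $\rho_\gamma$ is continuous and $\omega_\gamma=\{\rho_\gamma>0\}$. So (ii) follows from (i) and Theorem \ref{thm:boundary}. Moreover, (C1) says that all local extrema lie in $\omega_\gamma$. Condition (C2) says that every arch with a critical endpoint has an endpoint of maximal order in $\omega_\gamma$. Together they are the condition in (iii).
\end{proof}

\section{Optimality}\label{sec:opt}

We prove Theorem \ref{thm:counter}. In the standard coordinates, let $\A=(a(y),0)$ and $\omega=\T\times(\T\setminus[0,1])$. Here $a$ is a smooth $2\pi$-periodic function such that
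\[
a>0\text{ on }(-1,0),\qquad a<0\text{ on }(1,2),\qquad a=0\text{ on }[0,1]\cup[2,2\pi-1],
\]
and, for small $s>0$,
\[
a(1+s)=-e^{-s^{-1/2}},\qquad a(2-s)=-e^{-s^{-1}} .
\]

\subsection{The sojourn condition holds}
If $\gamma$ is not horizontal, $\rho_\gamma$ is a positive constant. Let $\gamma$ be horizontal, and let $I$ be a regular arch at level $E$; necessarily $E\neq0$. If $I$ misses $[0,1]$, then $\mathfrak s(I)=1$. Otherwise $I$ contains one of the connected sets $\{a\le0\}$ and $\{a\ge0\}$. It then contains $[2,2\pi-1]$, which is longer than $[0,1]$ and carries the same weight $|E|^{-1/2}$. So $\mathfrak s(I)\ge1/2$.

\subsection{Trapped quasimodes}
Let $\kappa=-2k\to+\infty$. We shall construct solutions $u$ of $u''=\kappa au$ on $[-1,0]$ and on $[1,2]$ such that
\begin{equation}\label{eq:tails}
u'(0)=u'(1)=1,\qquad\sup|u|+|u'(-1)|+|u'(2)|\to0 .
\end{equation}
Let us first see why this suffices. Let $\phi$ be a normalized Dirichlet eigenfunction of $-\partial_y^2+\widetilde W$ on $[0,1]$, with eigenvalue $\mu$. Put $v=\phi'(0)u$ on $[-1,0]$ and $v=\phi'(1)u$ on $[1,2]$. On $[0,1]$ let $v$ be $\phi$ plus a cubic polynomial, and on $[2,2\pi-1]$ let $v$ be a cubic polynomial, both chosen so that $v\in C^1(\T)$. By \eqref{eq:tails} the two polynomials tend to $0$. Since $\theta_k=0$, the function $v$ lies in the domain of $P_k$, and
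\[
\|v\|\to1,\qquad\|(P_k-k^2-\mu)v\|\to0,\qquad\int\rho|v|^2\to0 .
\]
Hence $c_\gamma(T)=0$ for every $T$, and Theorem \ref{thm:reduction}(ii) excludes observability.

\smallskip\emph{The interval $[-1,0]$.} Let $w$ solve $w''=\kappa aw$ with $w(-1)=0$ and $w(0)=1$. It is convex, $0\le w\le1$, and $0\le w'(-1)\le1$. Moreover
\[
w'(0)=\int_{-1}^0(w'^2+\kappa aw^2)\to\infty .
\]
Otherwise a subsequence of $w$ would converge uniformly to a function with value $1$ at $0$ and with $\int aw^2=0$. We take $u=w/w'(0)$.

\smallskip\emph{The interval $[1,2]$.} Put $p=(-\kappa a)^{1/2}$. At a small distance $s$ from an endpoint, $p^2=\kappa e^{-s^{-\nu}}$, with $\nu=1/2$ on the left and $\nu=1$ on the right. Let $d(s)=s^{1+\nu}$, and define $s_*$ by $p(s_*)d(s_*)=1$. Then $s_*^{-\nu}\sim\log\kappa$. The values of $d(s_*)$ on the left and on the right are therefore
\[
d_0\sim(\log\kappa)^{-3},\qquad d_1\sim(\log\kappa)^{-2}.
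\]
For $s\le s_*$, put $X=(s_*-s)/d(s_*)$. The concavity of $-s^{-\nu}$ gives $p^2d(s_*)^2\le e^{-\nu X}$. So $\tilde u=u/d(s_*)$ solves
\begin{equation}\label{eq:X}
\partial_X^2\tilde u=-Q\tilde u,\qquad0\le Q\le e^{-\nu X}.
\end{equation}
For $s\ge s_*$ we have $|p'|\le Cp/d$, $|p''|\le Cp/d^2$ and
\[
-\frac{\mathrm d}{\mathrm ds}\frac1{pd}\ge\frac\nu2\,\frac1{pd^2}.
\]
On the interval $J$ between the two points $s=s_*$, it follows that $|p'|\le Cp^2$ and $p\ge1/d_1$, and that the quantity $\cV$ of Lemma \ref{lem:WKB} is bounded.

Let $u$ be the solution with $u(1)=-s_*$ and $u'(1)=1$, where $s_*$ is the left value. On the left end interval,
\[
\tilde u(X)=-X-\int_X^{s_*/d_0}(X'-X)Q\tilde u\dd X' .
\]
Gronwall's inequality for $|\tilde u|/(1+X)$ gives $|\tilde u|\le C(1+X)$, and then $|\partial_X\tilde u|\le C$. Thus $u\to0$ uniformly on this interval, and $p|u|^2+|u'|^2/p\le Cd_0$ at the left end of $J$. By Lemma \ref{lem:WKB}(i) the same bound holds throughout $J$. In particular $|u|^2\le Cd_0d_1$ on $J$.

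On the right end interval, the Cauchy data of $\tilde u$ at $X=0$ are therefore $O((d_0/d_1)^{1/2})$. Applying Gronwall's inequality to \eqref{eq:X} once more, we get
\[
\frac{|\tilde u|}{1+X}+|\partial_X\tilde u|\le C(d_0/d_1)^{1/2}\to0 .
\]
Hence $u$ and $u'$ tend to $0$ uniformly on this interval. This proves \eqref{eq:tails} and Theorem \ref{thm:counter}.\qed

\appendix
\section{One-dimensional toolbox}

Part (i) of the first lemma is the classical Liouville--Green estimate \cite[Chapter 6]{Olv74}, with a source term.

\begin{lemma}\label{lem:WKB}
Let $J$ be a compact interval, let $p\in C^2(J)$ be positive, and put
\[
\tau=\int_J\frac{\dd y}p,\qquad\cV=\int_Jp^{-1/2}\big|(p^{-1/2})''\big|\dd y .
\]
Let $v\in H^2(J)$ solve $-v''-p^2v=f$. Regard $w=p^{1/2}v$ as a function of $S=\int^yp$. Let $w_0=c_+e^{\ii S}+c_-e^{-\ii S}$ have the same Cauchy data as $w$ at the left end of $J$, and put $N=|c_+|+|c_-|$.
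\begin{enumerate}
\item On $J$, $\ |w-w_0|+|\partial_S(w-w_0)|\le2e^{\cV}(\cV N+\tau^{1/2}\|f\|)$.
\item For each $\theta>0$ there are $\cV_\theta,C_\theta>0$ with the following property. If $\cV\le\cV_\theta$, $|p'|\le p^2$ and $\int_Jp\ge1$, and if $0\le\rho\le1$ satisfies $\int_J\rho/p\ge\theta\tau$, then
\[
\|v\|_{L^2(J)}^2\le\tau\sup_Jp|v|^2\le C_\theta\Big(\int_J\rho|v|^2+\tau^2\|f\|^2\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A computation gives $\partial_S^2w+w=-p^{-3/2}(p^{-1/2})''w-p^{-3/2}f$. In $L^1(\mathrm dS)$, the coefficient of $w$ on the right has norm $\cV$, and the last term has norm at most $\tau^{1/2}\|f\|$. Duhamel's formula and Gronwall's inequality give (i).

For (ii), there is $S_0$ such that $|w_0|\ge N|\cos(S-S_0)|$. The set $Y=\{S:|\cos(S-S_0)|<\eps\}$ is $\pi$-periodic and has density $\varrho\le\eps$. So $\mathbf 1_Y-\varrho$ has a primitive bounded by $\pi\eps$. By assumption, the total variation of $p^{-2}$ is at most $2\tau$, and its minimum is at most $\tau/\int_Jp\le\tau$. Thus $p^{-2}\le3\tau$. An integration by parts gives
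\[
\int_J\mathbf 1_Y\frac{\dd y}p=\int\mathbf 1_Y\,p^{-2}\dd S\le(1+8\pi)\eps\tau .
\]
Take $\eps=\theta/54$. Then the complement of $Y$ carries at least $\theta\tau/2$ of $\int_J\rho/p$. By (i), if $\cV\le1$,
\[
\tfrac12\eps^2\theta\tau N^2\le\int_J\frac{\rho|w_0|^2}p\dd y\le2\int_J\rho|v|^2+C\tau(\cV^2N^2+\tau\|f\|^2).
\]
For small $\cV$ the term $C\tau\cV^2N^2$ is absorbed by the left side. Using (i) again, we obtain the bound on $\sup p|v|^2=\sup|w|^2$.
\end{proof}

\begin{corollary}\label{cor:high}
Let $a\in C^2([0,\ell])$ be real, and let $0\le\rho\le1$ satisfy $\int_0^\ell\rho>0$. There are $C,\mu_0>0$ such that, for $\mu\ge\max(\mu_0,2|\kappa|\|a\|_\infty)$ and $v\in H^2(0,\ell)$,
\[
\|v\|^2\le C\int_0^\ell\rho|v|^2+C\mu^{-1}\|(-\partial_y^2+\kappa a-\mu)v\|^2 .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:WKB}(ii) with $p^2=\mu-\kappa a\in[\mu/2,3\mu/2]$. Here $\tau$, $\cV$ and $|p'|/p^2$ are $O(\mu^{-1/2})$, and $\theta$ is bounded below.
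\end{proof}

The description of the limit measure in the last lemma is standard; see \cite{LL22} for a single well.

\begin{lemma}\label{lem:measure}
On an open interval, let $\hbar_n\to0$ and let $U_n\to U$ in $C^2_{\rm loc}$, with $U_n$ real. Let $v_n$ be bounded in $L^2_{\rm loc}$ and satisfy $-\hbar_n^2v_n''+U_nv_n=o(\hbar_n)$ in $L^2_{\rm loc}$. Suppose that $|v_n|^2\dd y\rightharpoonup\nu$.
\begin{enumerate}
\item The measure $\nu$ vanishes on $\{U>0\}$ and has no atom at a simple zero of $U$. On each component $I$ of $\{U<0\}$, we have $\nu=c_I|U|^{-1/2}\dd y$, and $v_n$ is bounded in $L^\infty_{\rm loc}(I)$.
\item Let $J\subset I$ be a compact interval. If $0\le\rho_n\le1$, $\liminf\int_J\rho_n>0$ and $\int_J\rho_n|v_n|^2\to0$, then $c_I=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By interpolation, $\hbar_nv_n'$ is bounded in $L^2_{\rm loc}$. The equation gives, with errors $o(1)$ in $L^1_{\rm loc}$,
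\begin{align*}
(\hbar_n^2\operatorname{Re}v_n'\bar v_n)'&=\hbar_n^2|v_n'|^2+U_n|v_n|^2+o(1),\\
(\hbar_n^2|v_n'|^2-U_n|v_n|^2)'&=-U_n'|v_n|^2+o(1).
\end{align*}
The first identity shows that $\hbar_n^2|v_n'|^2\rightharpoonup-U\nu$. In particular $\nu=0$ on $\{U>0\}$. The second then gives $2(U\nu)'=U'\nu$, and so $\nu=c_I|U|^{-1/2}\dd y$ on $I$. Near a simple zero of $U$, the measure $U\nu$ is therefore a continuous function. Its derivative has no atom there, and hence neither does $\nu$.

On a compact interval $J\subset I$, apply Lemma \ref{lem:WKB}(ii) with $p=|U_n|^{1/2}/\hbar_n$. Then $\tau\approx\hbar_n$, $\cV=O(\hbar_n)$ and $\tau\|f\|\to0$. The weight $1$ gives the uniform bound, and the weight $\rho_n$ gives (ii).
\end{proof}

\end{document}
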